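\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\fps}[1]{\C[\![#1]\!]}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[The rank of the iterated Segre mappings]{A short proof of the
Baouendi--Ebenfelt--Rothschild theorem on iterated Segre mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 32H02, 32V35, 32V40}

\maketitle

\section{Introduction}

Consider a smooth real submanifold $M$ of codimension $d$ through the origin
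of $\C^N$, with local defining functions $r=(r_1,\ldots,r_d)$. We assume that
$M$ is {\it generic}, that is, $\p r_1\wedge\cdots\wedge\p r_d\neq0$ at $0$,
and we put $n=N-d$. Baouendi, Ebenfelt and Rothschild \cite{Dyn} showed that
iterating the Segre varieties of $M$ determines the dimension of the space
spanned at $0$ by the CR vector fields, their conjugates, and all their
commutators. In this paper we give a short proof of their theorem. Its only
tools are linear algebra and the formal implicit function theorem.

A {\it formal mapping} $F\colon(\C^k,0)\to(\C^l,0)$ consists of $l$ formal
power series in $k$ variables, all vanishing at $0$. Conjugating their
coefficients gives a formal mapping $\bar F$. The rank of a matrix of power
series is always taken over the field of fractions, and $\Rk F$ stands for the
rank of the Jacobian matrix of $F$. Let $\rho(Z,\bar Z)$ be the Taylor series
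of $r$ at $0$. A {\it Segre variety mapping} is a formal mapping
$\gamma\colon(\C^N\times\C^n,0)\to(\C^N,0)$ with
\begin{equation}\label{gamma}
\rho(\gamma(\zeta,t),\zeta)=0,\qquad \rk\frac{\p\gamma}{\p t}(0,0)=n.
\end{equation}
It gives rise to the {\it iterated Segre mappings}
$v^j\colon(\C^{nj},0)\to(\C^N,0)$, where $v^0=0$ and
\begin{equation}\label{vj}
v^{j+1}(t^1,\ldots,t^{j+1})=\gamma\big(\bar v^j(t^1,\ldots,t^j),t^{j+1}\big).
\end{equation}
The $(1,0)$ and $(0,1)$ vector fields tangent to $M$ generate a Lie algebra
$\fg_M$, whose values at $0$ form a subspace $\fg_M(0)$ of $\C T_0M$. One
calls $M$ {\it of finite type} at $0$ when $\fg_M(0)=\C T_0M$. The main
theorem of \cite{Dyn} reads as follows.

\begin{Thm}\label{main}
The numbers $\Rk v^j$ do not depend on the holomorphic coordinates $Z$, on
$r$, or on $\gamma$. For some integer $k_0$ with $1\le k_0\le d+1$ they satisfy
\begin{equation}\label{chain}
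\Rk v^1<\cdots<\Rk v^{k_0}=\Rk v^{k_0+1}=\Rk v^{k_0+2}=\cdots,
\end{equation}
and $\Rk v^{k_0}=N$ if and only if $M$ is of finite type at $0$.
\end{Thm}

We shall also obtain the refinements given in \cite[Theorems 1.2 and
1.3]{Dyn}.

\begin{Thm}\label{main-2}
Put $e=2N-d-\dim_\C\fg_M(0)$. Then $\Rk v^{k_0}=N-e$. Furthermore, one can
find $f=(f_1,\ldots,f_e)\in\fps{Z}^e$ with $f\circ v^j=0$ for every $j$, such
that $df_1,\ldots,df_e,dr_1,\ldots,dr_d$ are linearly independent at $0$.
\end{Thm}

The finite type criterion was first proved for real-analytic $M$ in
\cite{Acta}, by means of canonical coordinates, a weighted homogeneous model
and a perturbation argument. It was carried over to formal manifolds in
\cite{MA}. Merker \cite{Merker} derived it from the flows of the complexified
CR vector fields and the orbit theorem of Nagano and Sussmann. Della Sala,
Juhlin and Lamel \cite{DJL} proved it in a larger algebraic category, which
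includes deformations; we do not treat that setting, and have not compared our
argument with theirs in detail. The closest earlier work, and the most
elementary proof of the full statements known to us, is \cite{Dyn} itself. We
depart from it in three ways.

First, we apply the rank--nullity theorem to {\it both} projections of the
tangent space of the mapping $(v^{j+1},\bar v^j)$. The resulting formula
\eqref{jump} says that $\Rk v^{j+1}-\Rk v^j$ is exactly the number of $(0,1)$
directions missing from that space. This one count takes the place of the
formal flow argument of \cite[\S3]{Dyn}, and of the special choice of
$\gamma$, the retracing identities and the specialization argument of
\cite[\S\S6--7]{Dyn}. Second, we define the ideal of the CR orbit by an
explicit formula and find its generators by Taylor expansion. In
\cite[\S5]{Dyn} this step requires an inductive proof of a formal version of
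Nagano's theorem \cite{Nagano}, followed by the solution of $n$ systems of
differential equations. Third, our ideal is visibly real, and reality forces
$f\circ v^j=0$ at once. In \cite{Dyn} this vanishing is proved by
differentiating along two auxiliary sequences of mappings, and reality is
deduced only at the very end.

Several ingredients are not new. The mapping $(v^{j+1},\bar v^j)$ and the value
$\Rk v^j+n$ of its rank appear in \cite[\S6]{Dyn}, and the two projections are
prominent in \cite{Merker}. The commutator argument in the second half of
\S\ref{growth} is that of \cite[Lemmas 7.2 and 7.3]{Dyn}, written without
clearing denominators. The principle that a dimension grows until all the
given vector fields are tangent is familiar from Krener's proof \cite{Krener}
of Chow's theorem. Lemma \ref{taylor} is a dual form of the
Poincar\'e--Birkhoff--Witt reordering argument, which Reutenauer \cite{Reut}
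used in realization theory, and its filtration is a version of the
nonholonomic order \cite{Bel}. Propagating an identity from one Segre set to
the next by conjugation is standard; see e.g.\ the introduction of \cite{JLM}.
No result of these papers is assumed below.

\section{Formal manifolds and restatement of the theorems}\label{prelim}

A {\it formal manifold} $\Sigma\subset\C^k$ of dimension $k-l$ is given by an
ideal $\cI(\Sigma)$ of power series in $k$ variables that has $l$ generators
vanishing at $0$ with independent differentials there. A formal mapping $F$
{\it maps into} $\Sigma$ if $g\circ F=0$ for all $g\in\cI(\Sigma)$. It is a
{\it parametrization} of $\Sigma$ if moreover its number of variables and the
rank of its Jacobian at $0$ both equal $\dim\Sigma$. A formal vector field $X$
is {\it tangent} to $\Sigma$ if $X\cI(\Sigma)\subset\cI(\Sigma)$. Every
$\Sigma$ is a linear subspace in suitable formal coordinates. Consequently,
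nested formal manifolds of equal dimension coincide, and a mapping into
$\Sigma$ factors through any parametrization of $\Sigma$, so that its rank is
at most $\dim\Sigma$. We shall also use that the rank of a matrix of power
series cannot go up when a formal mapping, for instance $0$, is substituted
for the variables.

For $g\in\fps{Z,\zeta}$, with $Z,\zeta\in\C^N$, put
$(\sigma g)(Z,\zeta)=\bar g(\zeta,Z)$. A formal manifold in $\C^N\times\C^N$
is {\it real} if $\sigma$ preserves its ideal. It is {\it CR} if, in addition,
the ideal has generators whose Jacobian with respect to $Z$ has the same rank
as its value at $0$. From now on $\cM$ is a {\it formal generic manifold} of
codimension $d$. This means that $\cM$ is real and that $\cI(\cM)$ has
generators $\rho=(\rho_1,\ldots,\rho_d)$ with $\rk\rho_Z(0)=d$; by reality,
also $\rk\rho_\zeta(0)=d$. We define $\gamma$ and $v^j$ by \eqref{gamma} and
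\eqref{vj}.

Formal vector fields $a(Z,\zeta)\cdot\p/\p Z$ are of type $(1,0)$, and fields
$b(Z,\zeta)\cdot\p/\p\zeta$ are of type $(0,1)$. Those of either type that are
tangent to $\cM$ generate a complex Lie algebra $\fg$. The map
$X\mapsto\sigma X\sigma$ exchanges the two sets of generators, and therefore
preserves $\fg$. We write
$$
m=\dim_\C\fg(0),\qquad e=2N-d-m,\qquad\text{so that}\quad N-e=m-n.
$$
The general form of the main theorem, \cite[Theorem 2.3]{Dyn}, is the
following.

\begin{Thm}\label{formal-main}
The numbers $\Rk v^j$ do not depend on the formal coordinates $Z$, on $\rho$,
or on $\gamma$, and they satisfy \eqref{chain} for some $k_0$ with
$1\le k_0\le d+1$. In addition:
\begin{enumerate}
\item[(i)] Exactly one formal CR manifold $\cO\subset\cM$ of dimension $m$ has
the property that every $(0,1)$ vector field tangent to $\cM$ is tangent to
$\cO$. Its ideal is generated by $\rho$ together with $e$ series
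$f_1,\ldots,f_e\in\fps{Z}$.
\item[(ii)] Every $v^j$ maps into the formal manifold $\cW\subset\C^N$ with
ideal $(f_1,\ldots,f_e)$.
\item[(iii)] $\Rk v^{k_0}=m-n=\dim\cW$.
\end{enumerate}
\end{Thm}

Theorems \ref{main} and \ref{main-2} are the case where $\rho$ is the Taylor
series of $r$, because then $\fg(0)=\fg_M(0)$. To recall why, divide the
variables $\zeta$ into two groups $\chi\in\C^n$ and $\tau\in\C^d$ with
$\rho_\tau(0)$ invertible. The $(0,1)$ vector fields
\begin{equation}\label{L}
L_l=\frac{\p}{\p\chi_l}-\big(\rho_\tau^{-1}\rho_{\chi_l}\big)\cdot
\frac{\p}{\p\tau},\qquad l=1,\ldots,n,
\end{equation}
annihilate $\rho$. They generate the module of tangent $(0,1)$ fields up to
fields with coefficients in $\cI(\cM)$, and the latter vanish at $0$ and are
stable under brackets with tangent fields. So $\fg(0)$ is spanned by the
values of the $L_l$, the $\sigma L_l\sigma$ and their iterated brackets. In
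the smooth case these values span $\fg_M(0)$ as well, since the $L_l$ are the
Taylor series of a local basis of the $(0,1)$ fields tangent to $M$.

Our method also gives the remaining result of that paper,
\cite[Theorem 2.4]{Dyn}, whose proof there relies on a lemma from \cite{MA}.

\begin{Thm}\label{formal-double}
There is a formal manifold $\Sigma\subset\C^{2nk_0}$ of dimension $nk_0$, every
parametrization $F$ of which satisfies
$$
v^{2k_0}\circ F=0,\qquad
\rk\Big(\frac{\p v^{2k_0}}{\p(t^1,\ldots,t^{2k_0})}\circ F\Big)=\Rk v^{k_0}.
$$
\end{Thm}

Theorem \ref{formal-main} is proved in \S\S\ref{growth}--\ref{end}, and Theorem
\ref{formal-double} at the end of \S\ref{end}.

\section{Growth of the rank of the mappings $v^j$}\label{growth}

\begin{Pro}\label{step}
For every $j\ge1$ we have $\Rk v^j\le\Rk v^{j+1}$. If equality holds, then
$\Rk v^j\ge m-n$.
\end{Pro}

\begin{proof}
Write $u=(t^1,\ldots,t^{j+1})$ and let $\K$ be the field of fractions of
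$\fps{u}$. By \eqref{gamma} and \eqref{vj}, the mapping
$G=(v^{j+1},\bar v^j)$ satisfies $\rho\circ G=0$. Let $E\subset\K^N\times\K^N$
be the column space of $\p G/\p u$, and put
$$
T'=\{(a,0):\rho_Z(G)\,a=0\},\qquad T''=\{(0,b):\rho_\zeta(G)\,b=0\}.
$$
Both $T'$ and $T''$ have dimension $n$ over $\K$, since $\rho_Z(0)$ and
$\rho_\zeta(0)$ have rank $d$.

Differentiating $\rho\circ G=0$ gives $\rho_Z(G)a+\rho_\zeta(G)b=0$ for all
$(a,b)\in E$. Hence the projections $(a,b)\mapsto a$ and $(a,b)\mapsto b$,
restricted to $E$, have kernels $E\cap T''$ and $E\cap T'$ respectively. Their
images are the column spaces of the Jacobians of $v^{j+1}$ and $\bar v^j$.
Moreover $T'\subset E$, because the $n$ columns of $\p G/\p t^{j+1}$ lie in
$E\cap T'$ and are independent at $0$. By the rank--nullity theorem,
\begin{equation}\label{count}
\Rk v^{j+1}+\dim(E\cap T'')=\dim E=\Rk v^j+n,
\end{equation}
and therefore
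\begin{equation}\label{jump}
\Rk v^{j+1}-\Rk v^j=\dim T''-\dim(E\cap T'')\ge0.
\end{equation}

Suppose that the two ranks are equal. Then $E$ contains $T''$ as well as $T'$.
Identify a formal vector field $X$ with its column of coefficients, and let
$\mathfrak h$ be the space of all $X$ with $X\circ G\in E$. If $X$ is tangent
to $\cM$ and of type $(1,0)$ or $(0,1)$, then $(X\rho)\circ G=0$, so
$X\circ G$ lies in $T'$ or $T''$, and $X\in\mathfrak h$. By the chain rule, a
field $X$ belongs to $\mathfrak h$ exactly when some derivation
$D=\sum c_i\,\p/\p u_i$ of $\K$, with $c_i\in\K$, satisfies
$$
D(g\circ G)=(Xg)\circ G\qquad\text{for all }g\in\fps{Z,\zeta}.
$$
If $D_1,D_2$ correspond in this way to $X_1,X_2$, then $[D_1,D_2]$ corresponds
to $[X_1,X_2]$. Thus $\mathfrak h$ is a Lie algebra, and it contains $\fg$.
Choose $X_1,\ldots,X_m\in\fg$ independent at $0$. The vectors
$X_i\circ G\in E$ are independent at $0$, hence over $\K$. So
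$m\le\dim E=\Rk v^j+n$.
\end{proof}

As $\Rk v^1=n$, this already shows that $\Rk v^{d+1}=N$ in the finite type
case, where $m-n=N$.

\section{Invariance of the rank}\label{invariance}

The mapping $(\zeta,t)\mapsto(\gamma(\zeta,t),\zeta)$ parametrizes $\cM$.
Hence, for formal mappings $a$ and $b$ in any set of variables,
\begin{equation}\label{factor}
\rho(a,b)=0\quad\Longrightarrow\quad a=\gamma(b,h)\ \text{ for some formal
mapping }h.
\end{equation}
Let $w^j$ be the iterates of a second Segre variety mapping. We claim that
$w^j=v^j\circ F$ for some formal mapping $F$ depending on $j$. This is trivial
for $j=0$. If it holds for $j$, then \eqref{factor} gives
$$
w^{j+1}=\gamma(\bar w^j,h)=\gamma(\bar v^j\circ\bar F,h)=v^{j+1}(\bar F,h).
$$
Thus $\Rk w^j\le\Rk v^j$, and by symmetry the ranks agree. Next, condition
\eqref{gamma} depends on $\rho$ only through the ideal $\cI(\cM)$. Finally, in
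new coordinates $H(Z)$ we may use the Segre variety mapping
$H(\gamma(\bar H^{-1}(\zeta),t))$. Its iterates are $H\circ v^j$, and these
have the same ranks as the $v^j$.

\section{Construction of the formal CR orbit}\label{orbit}

Define
$$
I=\{g\in\fps{Z,\zeta}:(X_1\cdots X_kg)(0)=0\text{ for all }k\ge0
\text{ and }X_1,\ldots,X_k\in\fg\}.
$$
By the Leibniz rule, $I$ is an ideal. It is stable under $\fg$. Since the
elements of a proper ideal vanish at $0$, it is the {\it largest proper ideal
stable under} $\fg$. In particular $I$ contains $\cI(\cM)$ and $\sigma(I)$,
and so $\sigma(I)=I$.

\begin{Pro}\label{generators}
There is $f\in\fps{Z}^e$ such that the $d+e$ components of $\rho$ and $f$ have
independent differentials at $0$ and
\begin{equation}\label{two}
I=\big(\rho,f(Z)\big)=\big(\rho,\bar f(\zeta)\big).
\end{equation}
\end{Pro}

We shall deduce this from a Taylor formula along $\fg$.

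\begin{Lem}\label{taylor}
Let $x=(x_1,\ldots,x_m)$ consist of $m$ of the variables $(Z,\zeta)$ that
restrict to linear coordinates on the subspace $\fg(0)\subset\C^{2N}$. Then
$\fps{Z,\zeta}=\fps{x}\oplus I$.
\end{Lem}

\begin{proof}
Let $I_k$ be the space of those $g$ for which $(X_1\cdots X_ig)(0)=0$ whenever
$0\le i<k$ and $X_1,\ldots,X_i\in\fg$. These spaces decrease from
$I_0=\fps{Z,\zeta}$ to $\bigcap I_k=I$, and $I_k$ contains every series of
order at least $k$. For $g\in I_k$ consider the multilinear form on $\fg$
$$
B_g(X_1,\ldots,X_k)=(X_1\cdots X_kg)(0),
$$
which is zero exactly when $g\in I_{k+1}$. It is symmetric, because exchanging
two adjacent factors changes $X_1\cdots X_k$ by a product of $k-1$ elements of
$\fg$. It vanishes if $X_1(0)=0$, and hence if any $X_i(0)=0$. So $B_g$ is a
symmetric $k$-linear form on $\fg(0)$.

If $p(x)$ is a homogeneous polynomial of degree $k$, then $B_p$ is the
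ordinary $k$th derivative of $p$, restricted to $\fg(0)$. Since the $x_i$ are
coordinates on $\fg(0)$, every symmetric $k$-linear form on $\fg(0)$ arises
from exactly one $p$. Thus for each $g\in I_k$ there is exactly one such $p$
with $g-p\in I_{k+1}$.

Given any $g$, we can therefore choose $p_0(x),p_1(x),\ldots$ in turn, with
$p_k$ homogeneous of degree $k$ and $g-p_0-\cdots-p_k\in I_{k+1}$. The tail
$\sum_{i>k}p_i$ also lies in $I_{k+1}$, so $g-\sum_{i\ge0}p_i\in I$. On the
other hand, if $g\in\fps{x}$ has lowest homogeneous term $p\ne0$, of degree
$k$, then $g\in I_k$ and $B_g=B_p\neq0$, so $g\notin I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generators}]
Let $\chi$, $\tau$ and $L_l\in\fg$ be as in \eqref{L}. The variables
$(Z,\chi)$ are linear coordinates on $\ker d\rho(0)$, which contains $\fg(0)$,
so we may select $x$ from among them. Each $\chi_l$ must be selected, being
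the only one that is nonzero on $L_l(0)$. Thus $x=(Z',\chi)$, where $Z'$
consists of $m-n$ of the variables $Z$. Call the other $e$ of them $Z''$.

By Lemma \ref{taylor} there is $\varphi\in\fps{x}^e$ such that the components
of $f=Z''-\varphi(Z',\chi)$ lie in $I$. The components of
$L_lf=-\p\varphi/\p\chi_l$ then lie in $I\cap\fps{x}=0$. Hence $f$ depends on
$Z$ alone.

Since $\rho_\tau(0)$ is invertible, $(x,f,\rho)$ is a formal coordinate
system, and so $\fps{Z,\zeta}=\fps{x}\oplus(\rho,f)$. As $(\rho,f)\subset I$,
the lemma gives $I=(\rho,f)$. Applying $\sigma$, which preserves both $I$ and
$(\rho)$, we obtain the second equality in \eqref{two}.
\end{proof}

\section{End of the proof of Theorem \ref{formal-main}; proof of Theorem
\ref{formal-double}}\label{end}

\begin{proof}[Proof of Theorem \ref{formal-main}]
The invariance of the ranks was shown in \S\ref{invariance}.

By Proposition \ref{generators}, $I$ is the ideal of a real formal manifold
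$\cO\subset\cM$ of dimension $2N-d-e=m$, to which $\fg$ is tangent. It is CR,
because the Jacobian of the generators $(\rho,\bar f(\zeta))$ with respect to
$Z$ consists of $\rho_Z$ and $e$ rows of zeros. Let $\cO'$ be another manifold
as in (i). Being real, its ideal is stable under both sets of generators of
$\fg$, and so it is contained in $I$. The dimensions agree, hence $\cO'=\cO$.
This proves (i).

For (ii), we start from $f\circ v^0=0$. If $f\circ v^j=0$, then both $\rho$
and $\bar f(\zeta)$ vanish on $(v^{j+1},\bar v^j)$. By \eqref{two} so does
$f(Z)$, which means that $f\circ v^{j+1}=0$.

It follows from (ii) that $\Rk v^j\le\dim\cW=N-e=m-n$ for all $j$. By
Proposition \ref{step}, the ranks increase strictly from $\Rk v^1=n$ until
they reach this bound, say at $j=k_0$, and are constant afterwards. This gives
\eqref{chain} and (iii). It also gives $n+k_0-1\le N$, that is, $k_0\le d+1$.
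\end{proof}

\begin{proof}[Proof of Theorem \ref{formal-double}]
As in \cite{MA} and \cite{Dyn}, we follow a chain of Segre varieties out and
back. Put $k=k_0$ and $s=(s^1,\ldots,s^k)\in\C^{nk}$. For $0\le i\le k$ we
construct a formal mapping $F^i\colon(\C^{nk},0)\to(\C^{n(k+i)},0)$, whose
first $nk$ components are $s$, such that
$$
v^{k+i}(F^i(s))=v^{k-i}(s^1,\ldots,s^{k-i}).
$$
Take $F^0(s)=s$. For $i<k$, the identity $\rho(v^{k-i},\bar v^{k-i-1})=0$ and
the reality of $\cM$ give $\rho(v^{k-i-1},\bar v^{k-i})=0$. By \eqref{factor},
$v^{k-i-1}=\gamma(\bar v^{k-i},h)$ for some $h(s)$, and we may take
$F^{i+1}=(\bar F^i,h)$. The last mapping $F^k$ parametrizes a graph $\Sigma$
of dimension $nk$, and $v^{2k}\circ F^k=0$.

Let $J^j$ be the Jacobian matrix of $v^j$. The derivation of \eqref{count}
used only the derivative of the identity $\rho\circ G=0$, the vanishing of
$\p\bar v^j/\p t^{j+1}$, and the ranks of $\rho_Z$, $\rho_\zeta$ and $\gamma_t$
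at $0$. It therefore remains valid when a formal mapping is substituted for
$u$ in all the matrices. With $j=k+i$ and $u=F^{i+1}(s)$ it yields
$$
\rk(J^{k+i+1}\circ F^{i+1})\ge\rk(\bar J^{k+i}\circ\bar F^i)
=\rk(J^{k+i}\circ F^i).
$$
Hence $\Rk v^k\le\rk(J^{2k}\circ F^k)\le\Rk v^{2k}=\Rk v^k$, which proves the
theorem for the parametrization $F^k$. If $F$ is any other parametrization of
$\Sigma$, then each of $F$ and $F^k$ factors through the other, so both
conclusions hold for $F$ too.
\end{proof}

\end{document}
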